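\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\PP{\mathbb{P}}
\def\E{\mathcal{E}}
\def\HYP{\mathrm{HYP}}
\def\In{\mathrm{In}}
\def\Out{\mathrm{Out}}
\def\Code{\mathrm{Code}}
\def\rest{{\upharpoonright}}

\begin{document}
\title{On the relative computability of structure functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A structure functional decides whether a set of reals from a fixed class, given only by its characteristic function, is empty. Normann and Sanders conjectured that, in Kleene's higher-order computability theory, the functional $\Omega_b$ for sets with at most one element does not compute the functional $\Omega_C$ for closed sets. We prove more: even together with the Lebesgue measure, $\Omega_b$ fails already on the countable closed sets, although it succeeds whenever the Cantor--Bendixson rank is bounded. We determine all reductions between six structure functionals. We also show that the structure functional for countable sets can be eliminated from every computation that terminates on all closed sets, and that the Lebesgue measure computes no Cantor realiser. Finally, in the presence of the Suslin functional, the conjecture becomes independent of $\mathsf{ZFC}$, granted the consistency of an inaccessible cardinal.
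\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation and overview}
First of all, deciding whether an arbitrary set of reals is empty is as hard as Kleene's quantifier $\exists^3$. The task becomes easier if the set is promised to lie in a class $\Gamma$. Following Normann and Sanders (\cite{NS24, NS26}), the \emph{structure functional} $\Omega_\Gamma$ is defined exactly on $\Gamma$, with value $0$ on the empty set and $1$ on all other sets. We consider the following classes of subsets of $2^\N$.
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
$\Omega_b$ & at most one element & $\Omega_{\Delta}$ & ambivalent, i.e.\ $\mathbf F_\sigma\cap\mathbf G_\delta$\\
$\Omega_{cc}$ & countable and closed & $\Omega_{ct}$ & countable\\
$\Omega_C$ & closed & $\Omega_{\sigma}$ & $\mathbf F_\sigma$
\end{tabular}
\end{center}
These functionals measure the computational content of classical theorems. The Jordan decomposition theorem corresponds to $\Omega_b$ (\cite{NS22}), the Urysohn lemma and the Tietze extension theorem to $\Omega_C$ (\cite{NS24}), and basic operations on ambivalent functions to $\Omega_\Delta$ (\cite{NS26}).

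We also use the functional $\Omega_\mu$ that decides whether a measurable set has positive measure. It computes the Lebesgue measure $\lambda_C$ of closed sets by \cite[\S3.5]{NS24}. Throughout, Kleene's number quantifier $\exists^2$ is available in every computation, and all our negative results allow arbitrary real parameters.

\smallskip

Secondly, the equivalences just mentioned leave open whether these functionals really differ. Problem 4.1 of \cite{NS24} asks whether $\Omega_b$ computes $\Omega_C$, and the answer is conjectured there to be negative. The same section raises the question of how the other structure functionals are related. Our main result is as follows.

\begin{thm}[Separation theorem]\label{sep}~
\begin{enumerate}
\item[(a)] $\Omega_b+\Omega_\mu$ cannot decide emptiness of countable closed sets.
\item[(b)] $\Omega_C+\Omega_\mu$ cannot decide emptiness of sets with countable closure.
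\item[(c)] $\Omega_\Delta+\Omega_\mu$ cannot decide emptiness of countable sets.
\item[(d)] $\Omega_{ct}$ cannot decide emptiness of closed sets.
\end{enumerate}
Consequently, for $\Gamma,\Gamma'$ among the six classes above, $\Omega_\Gamma$ is computable in $\Omega_{\Gamma'}$ if and only if $\Gamma\subseteq\Gamma'$.
\end{thm}

Each of (a) and (d) implies the conjecture. The outcome is shown in Figure \ref{fig}. Part (a) is sharp, in that $\Omega_b$ does suffice for closed sets of bounded Cantor--Bendixson rank (Theorem \ref{rank}).

\begin{figure}[h]
\[
\begin{array}{ccccccc}
\Omega_\sigma&\longrightarrow&\Omega_\Delta&\longrightarrow&\Omega_C&&\\
\downarrow&&&&\downarrow&&\\
\Omega_{ct}&&\xrightarrow{\hspace{5em}}&&\Omega_{cc}&\longrightarrow&\Omega_b
\end{array}
\]
\caption{Arrows mean `computes'. Every reduction between these functionals is a composite of the arrows shown.}\label{fig}
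\end{figure}

Thirdly, part (d) reflects a general phenomenon.

\begin{thm}[Elimination theorem]\label{elim}
Let $f(X,n)\in\N$ be defined for all closed $X\subseteq 2^\N$ and all $n\in\N$. If $f$ is computable in $\Omega_{ct}$, $\exists^2$, and a real $p$, then $f$ is computable in $\exists^2$ and $p$.
\end{thm}

It follows that $\Omega_{ct}$, and hence $\Omega_b$, computes neither $\lambda_C$ nor any Baire realiser (Corollary \ref{baire}). The same technique shows that $\lambda_C$ computes no Cantor realiser (Theorem \ref{cantor}), which settles the arrow left open in \cite[Figure 1]{NS24}.

\smallskip

Fourth, the background functional $\exists^2$ cannot be strengthened at will. If the existence of an inaccessible cardinal is consistent, then $\mathsf{ZFC}$ does not decide whether $\Omega_b$ and the Suslin functional compute $\Omega_C$. Nor does it decide whether the structure functional for $\mathbf G_\delta$-sets computes $\Omega_{ct}$ (Corollary \ref{indep}).

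\smallskip

Finally, the closest earlier results are in \cite{NS24}. It is proved there that $\lambda_C$ does not compute $\Omega_b$, and we reuse that measure argument in Theorem \ref{cantor}. A footnote in \cite[\S4]{NS24} reports, without proof, that $\Omega_C$ does not compute $\Omega_{ct}$. Parts (b) and (c) of Theorem \ref{sep} each strengthen this. Theorem \ref{rank} extends the fact that $\Omega_b$ handles finite sets (\cite{NS22}). Our use of mutually generic extensions comes from Solovay (\cite{Sol}), and the idea of combining two certificates in one oracle is familiar from complexity theory (\cite{BI}). Lemma \ref{borel} is modelled on the reflection arguments of effective descriptive set theory (\cite{Lou}).

\subsection{Preliminaries and definitions}
We describe the computations under study (Section \ref{trees}), list the classical results we need (Section \ref{facts}), and bound the complexity of convergence (Section \ref{conv}). The metatheory is $\mathsf{ZFC}$. We write $B_u$ for the cylinder given by a finite binary sequence $u$, whose length we also call the length of $B_u$. The set of branches of a tree $T$ is $[T]$, and $\HYP(q)$ is the set of reals hyperarithmetical in $q$.

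\subsubsection{Kleene's computability theory}\label{trees}
We use the extension of Kleene's schemes S1--S9 to partial functionals given by the lambda calculus of \cite[\S5]{NS24}. By \cite[\S5.3]{NS24}, a closed term of type $0$ denotes $a\in\N$ exactly when its computation tree is well-founded with value $a$.

A \emph{test} is one of $\Omega_b,\Omega_C,\Omega_\Delta,\Omega_{ct},\Omega_\mu$. As an argument of a test, a total functional of type two stands for the set of $y\in2^\N$ where it is non-zero. A \emph{configuration} is a closed term of type $0$ built from the basic constants, numerals, finitely many reals, $\exists^2$, tests, and a symbol for the characteristic function of an input set. Configurations are coded by reals. We write $c(X)$ for the computation of $c$ on input $X\subseteq2^\N$, and for its value.

By the definition of computation trees, each configuration $c$ has one of four forms.
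\begin{enumerate}
\item[(C1)] It has at most countably many predecessors $c_n$, and its value is an arithmetical function of their values and of the reals in $c$. This covers numerals, arithmetic, $\beta$-reduction, fixed points, and applications of a real or of $\exists^2$.
\item[(C2)] It is a case distinction. The predecessors are $c_0$ and one of $c_1,c_2$. The value of $c_0$ determines which one, and the selected one provides the value of $c$.
\item[(C3)] It is a \emph{query}. The predecessors are $c_n$ for $n\in\N$, and the value records whether the point $(c_n(X))_{n\in\N}$ belongs to $X$.
\item[(C4)] It applies a test. The predecessors are $c_y$ for $y\in\N^\N$, and the test is applied to
\[
A_c(X)=\{y\in2^\N: c_y(X)\neq0\}.
\]
\end{enumerate}
The terms $c_n$ and $c_y$ are obtained from $c$ syntactically and do not depend on $X$. For $c(X)$ to converge, all its predecessors must converge. In (C4), the set $A_c(X)$ must moreover lie in the domain of the test.

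\subsubsection{Some classical results}\label{facts}
Besides Shoenfield absoluteness and basic forcing (\cite{Jech}), we use the following.
\begin{enumerate}
\item[(F1)] The least fixed point of a monotone operator that is $\Pi^1_1$ on $\Pi^1_1$ is $\Pi^1_1$ (\cite[7C.8]{Mos}).
\item[(F2)] The class $\Pi^1_1$ is closed under the quantifiers `for some $y\in\HYP(q)$', `for almost all $y$', and `for a set of $y$ of positive measure' (\cite[4D]{Mos}, \cite[IV.1]{Sacks}).
\item[(F3)] A countable $\Delta^1_1(q)$-set is contained in $\HYP(q)$ (\cite[4F]{Mos}). A non-empty $\Delta^1_1(q)$-subset of $2^\N$ that is $\mathbf F_\sigma$ meets $\HYP(q)$ (\cite{Lou}; see \cite[\S4]{NS24}).
\item[(F4)] If $x\notin\HYP(q)$, then $x\notin\HYP(q,y)$ for almost all $y$ (\cite[IV.2]{Sacks}).
\item[(F5)] A set is ambivalent if and only if there is no non-empty closed set in which both it and its complement are dense (Baire; \cite[24.15]{Kec}).
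\item[(F6)] The relations semi-computable in $\exists^2$, with total arguments of type at most two, include the $\Pi^1_1$-relations. They are closed under conjunction, disjunction, and both number quantifiers. A number satisfying such a relation, if there is one, can be computed uniformly in the other arguments (\emph{Gandy selection}; \cite[Ch.\ VI]{Hin}, \cite[\S5.4]{LN}).
\end{enumerate}

\subsubsection{The complexity of convergence}\label{conv}
A \emph{code} is a binary tree, coding its set of branches, or a finite or infinite sequence in $2^\N$, coding its range. Membership in the set $X_w$ coded by $w$ is arithmetical.

\begin{lem}\label{pi11}
The relation `$c(X_w)$ converges with value $a$' is $\Pi^1_1$ in $c,w,a$.
\end{lem}
\begin{proof}
We define a relation $R(c,w,a)$ by monotone induction, with one clause for each form of $c$. The clause for (C2) is the obvious one. For (C1) and (C3), we require that every $c_n$ has an $R$-value, and that every sequence $h$ either differs from an $R$-value of some $c_n$ or yields the value $a$.

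For (C4), let $\Out(y)$ be $R(c_y,w,0)$ and let $\In(y)$ be $(\exists a'\ne0)R(c_y,w,a')$. We require $\In(y)\vee\Out(y)$ for all $y\in\N^\N$. We also require the following domain condition, with variables ranging over $2^\N$.
\begin{itemize}
\item For $\Omega_b$: if $y\neq y'$, then $\Out(y)$ or $\Out(y')$.
\item For $\Omega_{ct}$: every $y$ satisfies $\Out(y)$ or $y\in\HYP(c,w)$.
\item For $\Omega_C$: if $y_n\to y$, then $\In(y)$ or $(\exists n)\Out(y_n)$.
\item For $\Omega_\Delta$: if the sequences $(y_n)$ and $(y'_n)$ have the same closure, then $(\exists n)(\Out(y_n)\vee\In(y_n'))$.
\end{itemize}
For these four tests, the value is $0$ if $\Out$ holds on all of $2^\N$, and $1$ if $\In$ holds for some $y\in2^\N\cap\HYP(c,w)$. For $\Omega_\mu$, the value is $0$ if $\Out$ has inner measure one, and $1$ if $\In$ has positive inner measure.

By (F1) and (F2), $R$ is $\Pi^1_1$. If all $c_y$ receive their true values from $R$, then $A_c(X_w)$ is $\Delta^1_1(c,w)$. In that situation the clause for (C4) holds exactly when the test is defined with the stated value, by (F3) and (F5). Induction on the stages of $R$ now shows that $R$ implies convergence, and induction on computation trees gives the converse.
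\end{proof}

\section{Separating the structure functionals}\label{secsep}
\subsection{Introduction}
We show that a computation which terminates on a rich enough class of inputs cannot notice the addition of generic points. Roughly, if a test noticed them, then several independent additions made at once would push its argument out of its domain. Hence some predecessor of the test must notice them too. Repeating this, and passing to a limit, we obtain an input with an ill-founded computation tree.
\begin{itemize}
\item In Section \ref{small}, we define the relevant notion of generic addition.
\item In Section \ref{invis}, we prove that such additions are invisible.
\item In Section \ref{conseq}, we deduce Theorem \ref{sep} and show that part (a) is sharp.
\end{itemize}
We treat the parts of Theorem \ref{sep} in parallel, as \emph{cases} (a)--(d). In each case, $\mathcal C$ is the class of inputs named in the theorem, and configurations may only use the tests named there. Members of $\mathcal C$ are coded by trees in (a) and (d), and by sequences in (b) and (c). A reader interested only in the conjecture may follow case (d) alone.

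\subsection{Small models and generic additions}\label{small}
First of all, we fix the universe in which the argument takes place. By the reflection theorem, choose a cardinal $\kappa=\beth_\kappa$ with $V_\kappa\prec_{\Sigma_n}V$. Here $n$ is a fixed number, large enough for the formulas in the proof of Lemma \ref{basic}(iii). Let $W$ be a generic extension of $V$ by the collapse $\mathrm{Col}(\omega,\kappa)$. We work in $W$, where all codes are interpreted.

A \emph{small model} is a model $V[G]\subseteq W$, where $G$ is generic for a poset of size less than $\kappa$ in $V$. A poset in a small model $N$ is \emph{small} if its size in $N$ is less than $\kappa$. In $W$, the model $N$ has only countably many reals and countably many subsets of each small poset. Hence generic filters for small posets exist in $W$, and they yield small models. By the intermediate model theorem (\cite[Lemma 15.43]{Jech}), $W$ is a generic extension of $N$, and every model of $\mathsf{ZFC}$ between $V$ and $N$ is small.

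\smallskip

Secondly, cases (a) and (b) need additions that can be cut into pieces, each of which is generic over the earlier ones.

\begin{defi}
A \emph{string} is a continuous map $z:\theta\to2^\N$, where $\theta$ is zero or a countable successor ordinal, together with a set of \emph{active} positions $\eta<\theta$. We write $|z|$ for the set of values at active positions, and call $z$ \emph{full} if all positions are active. A \emph{cut} of $z$ is an ordinal $\xi\le\theta$ that is zero or a successor.

The string $z$ is \emph{free over $N$} if $z(\eta)\notin N[z\rest\xi]$ whenever $\xi$ is a cut and $\eta\ge\xi$ is active. Here $z\rest\xi$ includes the information about which of its positions are active.
\end{defi}

The range of a string is countable and compact. For each $k$, the domain splits into finitely many intervals between cuts, each of which is mapped into a cylinder of length $k$. To see this, use continuity at the last position and proceed downwards.

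\begin{defi}
A \emph{position} is a triple $\pi=(N,K,U)$, where $N$ is a small model, $K\in\mathcal C$ has a code in $N$, and $U$ is clopen. In case (c) we always take $U=2^\N$. An \emph{addition} for $\pi$ is a set $Z$ of the following kind.
\begin{enumerate}
\item[(a)] $Z=|z|$ for a full string $z$ that has range in $U$ and is free over $N$.
\item[(b)] $Z=|z|$ for any string $z$ that has range in $U$ and is free over $N$.
\item[(c)] $Z$ is countable and $Z\cap N=\emptyset$.
\item[(d)] $Z\subseteq U$ is closed and $Z\cap N\subseteq K$.
\end{enumerate}
A \emph{presentation} of $Z$ is such a string in (a) and (b), and a code in (c) and (d). Put
\[
\E(\pi)=\{K\cup Z: Z\text{ is an addition for }\pi\}.
\]
We write $(N',K',U')\le(N,K,U)$ if $N\subseteq N'$, $U'\subseteq U$, and $K'=K\cup Z$ for an addition $Z$ presented in $N'$.
\end{defi}

If a string $z$ lies in $N'$, then $|z|$ has a code in $N'$. Indeed, the tree of the range of $z$ lies in $N'$, and its set of branches is countable there by absoluteness.

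Clearly $K\in\E(\pi)\subseteq\mathcal C$, and every $X\in\E(\pi)$ agrees with $K$ on the reals of $N$. The relation $\le$ is reflexive and transitive, and $\pi'\le\pi$ implies $\E(\pi')\subseteq\E(\pi)$. In (c) and (d) this is immediate. In (a) and (b), note that if $z\in N'$ is free over $N\subseteq N'$ and $z'$ is free over $N'$, then the concatenation $z^\frown z'$ is free over $N$.

\smallskip

Thirdly, the next lemma contains everything that the main argument needs to know about the definability of computations.

\begin{lem}\label{basic}
Let $\pi=(N,K,U)$ be a position and $c\in N$ a configuration.
\begin{enumerate}
\item[(i)] If $c$ is a query and $c(K)$ converges, then the queried point lies in $N$.
\item[(ii)] If $c$ applies a test other than $\Omega_\mu$, $c(K)$ converges, and $A_c(K)\neq\emptyset$, then $A_c(K)$ meets $N$.
\item[(iii)] Let $e_y$ be a configuration whose real constants lie in $N$, apart from a distinguished constant $y$ that need not occur. Suppose $e_y(K\cup Z)=a$ for some $y\in2^\N$ and some addition $Z$. Then there are a small poset $\PP\in N$ and names in $N$ such that every $N$-generic $G\subseteq\PP$ in $W$ yields such a pair $y_G,Z_G$, with $Z_G$ presented in $N[G]$.
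\end{enumerate}
\end{lem}
\begin{proof}
Items (i) and (ii) follow from Lemma \ref{pi11} and $\Sigma^1_1$-absoluteness.

For (iii), since $W$ is a generic extension of $N$, some poset in $N$ forces that such a pair exists. Here convergence is expressed by the formula of Lemma \ref{pi11}, and being an addition is expressed relative to the ground model $N$. Write $N=V[G_0]$ with $G_0\subseteq\mathbb Q\in V_\kappa$, and choose names in $V_\kappa$ for the real parameters involved. There are $q\in G_0$ and a $\mathbb Q$-name which $q$ forces to be such a poset. By reflection there is a name with this property in $V_\kappa$, and its value is a small poset $\PP$. Both convergence and being an addition for $\pi$ are upward absolute from $N[G]$ to $W$.
\end{proof}

\begin{lem}\label{pres}
Let $Z$ be an addition for $(N,K,U)$, presented in a small model $N^+\supseteq N$. Let $G$ be generic over $N^+$ for a small poset in $N$. Then $Z$ is an addition for $(N[G],K,U)$, with the same presentation. In cases \textup{(a)--(c)}, the same holds with $N[y]$ in place of $N[G]$ when $y$ is random over $N^+$.
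\end{lem}
\begin{proof}
Let $N\subseteq N_1\subseteq N^+$ be a model of $\mathsf{ZFC}$. Every real $x\in N^+\cap N_1[G]$ lies in $N_1$. Indeed, if $\dot x\in N_1$ names $x$, then some condition forces $\dot x=\check x$ over $N^+$, and this condition decides all bits of $\dot x$ over $N_1$.

Likewise, every real $x\in N^+\cap N_1[y]$ lies in $N_1$. Write $x=h(y)$ with $h$ a Borel function coded in $N_1$. The set $h^{-1}(x)$ is coded in $N^+$ and contains $y$, so it has positive measure. There are only countably many points with this property, and they all lie in $N_1$. Taking $N_1=N[z\rest\xi]$ or $N_1=N$ proves cases (a)--(c).

In case (d), let $Z=[T]$ with $T\in N^+$, and let $\dot x\in N$ name a point $x\in Z\cap N[G]$. Some $r\in G$ forces $\dot x\in[T]$ over $N^+$. The sequences that some $r'\le r$ forces to be initial segments of $\dot x$ form a pruned tree $T'\in N$, with $x\in[T']\subseteq Z$. The points of $N$ are dense in $[T']$, and they lie in $Z\cap N\subseteq K$. As $K$ is closed, $x\in K$.
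\end{proof}

\subsection{The invisibility theorem}\label{invis}
We establish the following in each of the four cases.

\begin{thm}[Invisibility theorem]\label{main}
Let $\pi=(N,K,U)$ be a position and $c\in N$ a configuration. If $c(X)$ converges for all $X\in\E(\pi)$, then $c(X)=c(K)$ for all $X\in\E(\pi)$.
\end{thm}

Call $c$ \emph{unstable on} $\pi$ if it is a counterexample to the theorem. We first show that instability passes to a predecessor.

\begin{lem}[Descent]\label{descent}
If $c$ is unstable on $\pi$, then there are $\pi'\le\pi$ and $c'$ unstable on $\pi'$ such that $c'(X)$ is a predecessor of $c(X)$ for every $X\in\E(\pi')$.
\end{lem}
\begin{proof}
Let $\pi=(N,K,U)$, and suppose that there are no such $\pi'$ and $c'$. If $c$ has form (C1) or (C3), then each $c_n$ has a constant value on $\E(\pi)$. For (C1), the same then holds for $c$. For (C3), the queried point is constant and lies in $N$ by Lemma \ref{basic}(i), so the answer is constant too. For (C2), the value of $c_0$ is constant, so the same branch is always selected, and its value is again constant. Hence $c$ has form (C4).

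Write $A(X)$ for $A_c(X)$. For every $\pi'=(N',K',U')\le\pi$, our supposition gives
\begin{equation}\label{stable}
y\in A(X)\iff y\in A(K')\qquad\text{for all }y\in N'\cap 2^\N\text{ and }X\in\E(\pi').
\end{equation}

First of all, suppose the test is $\Omega_\mu$, so that we are in one of the cases (a)--(c). By Lemma \ref{basic}(iii), we have $c(K\cup Z)\ne c(K)$ for an addition $Z$ presented in a small model $N^+\supseteq N$. The symmetric difference of $A(K\cup Z)$ and $A(K)$ is not null, so it contains a real $y$ random over $N^+$. By Lemma \ref{pres}, $K\cup Z\in\E(N[y],K,U)$. This contradicts \eqref{stable}.

\smallskip

Secondly, suppose the test is one of the structure functionals. If $A(K)\ne\emptyset$, then Lemma \ref{basic}(ii) and \eqref{stable} show that $A(X)\ne\emptyset$ throughout $\E(\pi)$, contrary to instability. So $A(K)=\emptyset$, and \eqref{stable} gives
\begin{equation}\label{miss}
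A(X)\cap N=\emptyset\qquad\text{for all }X\in\E(\pi).
\end{equation}
By instability, some $A(X)$ is non-empty. Lemma \ref{basic}(iii) therefore provides $\PP$ and names such that $y_G\in A(K\cup Z_G)$ for every generic $G$. Let $\dot y$ be the name for $y_G$, and put $\pi_G=(N[G],K\cup Z_G,U)\le\pi$. By \eqref{stable},
\begin{equation}\label{keep}
y_G\in A(X)\qquad\text{for all }X\in\E(\pi_G).
\end{equation}
By \eqref{miss} we have $y_G\notin N$, so mutually generic filters yield distinct points. We now derive a contradiction in each case.

\smallskip

\emph{Case} (a), \emph{with test $\Omega_b$.} Take mutually generic $G_0,G_1$ and put $X=K\cup Z_{G_0}\cup Z_{G_1}$. By Lemma \ref{pres}, $X$ belongs to both $\E(\pi_{G_0})$ and $\E(\pi_{G_1})$. By \eqref{keep}, $A(X)$ has at least two elements, which contradicts the convergence of $c(X)$.

\smallskip

\emph{Case} (b), \emph{with test $\Omega_C$.} Let $\dot z$ name the string presenting $Z_G$. Working in $N$, choose conditions $r_0\ge r_1\ge\cdots$ such that $r_0$ decides the length $\theta$ of $\dot z$, and $r_n$ decides the following:
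\begin{itemize}
\item the sequence $\dot y\rest n$;
\item a partition $\mathcal P_n$ of $\theta$ into finitely many intervals between cuts, which refines $\mathcal P_{n-1}$ if $n>0$;
\item for each $J\in\mathcal P_n$, a cylinder $B_{n,J}$ of length $n$ containing the image of $J$ under $\dot z$.
\end{itemize}
Let $(G_n)_{n\in\N}$ be generic for the finite support product of copies of $\PP$, with $r_n\in G_n$, and let $z_n$ be the value of $\dot z$ under $G_n$. The points $y_{G_n}$ converge to a point $y^*\in N$. Put $X=K\cup\bigcup_n|z_n|$. We claim that $X\in\E(\pi_{G_i})$ for each $i$.

Fix $i$. Well-order the pairs $(n,J)$ with $n\ne i$ and $J\in\mathcal P_n$ lexicographically by $(\min J,n)$, and concatenate the pieces $z_n\rest J$ in this order. At each limit stage, including the end, insert an inactive position whose value is the limit of the preceding values. This limit exists. Indeed, given $m$, all pairs in a final segment below the limit stage have $n\geq m$ and have $J$ inside one fixed $J'\in\mathcal P_m$. The corresponding pieces take their values in $B_{m,J'}$. The same observation shows that the inserted values are determined in $N$. We obtain a string $z$ with range in $U$ and $|z|=\bigcup_{n\ne i}|z_n|$.

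To see that $z$ is free over $N[G_i]$, consider a cut $\xi$ of $z$ and an active position at or beyond $\xi$. It comes from a position $\eta$ of some $z_n$. The pieces of $z_n$ occur in their original order, so the part of $z_n$ placed before $\xi$ is $z_n\rest\xi'$ for a cut $\xi'\le\eta$. Let $N'=N[(G_m)_{m\ne n}]$. Then $G_i$ and $z\rest\xi$ lie in $N'[z_n\rest\xi']$, whereas $z_n(\eta)$ does not, by Lemma \ref{pres}. This proves the claim.

By \eqref{keep}, the closed set $A(X)$ contains every $y_{G_i}$. It therefore contains $y^*$, contradicting \eqref{miss}.

\smallskip

\emph{Case} (c), \emph{with test $\Omega_\Delta$.} Let $T\in N$ be the pruned tree of all $u$ that some condition $r_u$ forces to be an initial segment of $\dot y$, and put $P=[T]$. Let $(G_u)_{u\in T}$ be generic for the finite support product of copies of $\PP$, with $r_u\in G_u$. Put $X=K\cup\bigcup_uZ_{G_u}$. By Lemma \ref{pres}, $X\in\E(\pi_{G_u})$ for all $u\in T$. As $y_{G_u}\in P\cap B_u$, the set $A(X)\cap P$ is dense in $P$ by \eqref{keep}.

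Since $A(X)$ is ambivalent, (F5) shows that $A(X)\cap P$ has non-empty interior in $P$. The points of $N$ are dense in $P$, so this contradicts \eqref{miss}.

\smallskip

\emph{Case} (d), \emph{with test $\Omega_{ct}$.} Enumerate in $W$ the dense open subsets of $\PP\times\PP$ that lie in $N$. Choose conditions $r_u$ for $u\in2^{<\N}$, decreasing along branches, as follows. For $u$ of length $n$, the condition $r_u$ decides the first $n$ levels of the tree presenting $Z_G$. For distinct $u,v$ of length $n$, the pair $(r_u,r_v)$ lies in the first $n$ dense open sets.

The branches $b\in 2^\N$ generate pairwise mutually generic filters $G_b$, and the tree of $Z_{G_b}$ depends continuously on $b$. Hence $Z=\bigcup_bZ_{G_b}$ is the projection of a compact set, and so it is closed. By Lemma \ref{pres}, $Z\cap N[G_b]\subseteq K\cup Z_{G_b}$ for each $b$. Thus $X=K\cup Z$ lies in every $\E(\pi_{G_b})$. By \eqref{keep}, $A(X)$ is uncountable, which contradicts the convergence of $c(X)$.
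\end{proof}

Next, we show that the region available for additions can be narrowed. This will keep the limit of our construction inside $\mathcal C$.

\begin{lem}[Shrinking]\label{shrink}
Let $c$ be unstable on $\pi=(N,K,U)$. Each of the following can be achieved by some $(N',K',U')\le\pi$ on which $c$ is unstable.
\begin{enumerate}
\item[(i)] $x\notin U'$, for a given point $x\in N$ in case \textup{(a)}, or $x\in N\setminus K$ in case \textup{(d)}.
\item[(ii)] $U'$ lies in a cylinder of a given length $k$, in cases \textup{(a)} and \textup{(b)}.
\end{enumerate}
\end{lem}
\begin{proof}
Take an addition $Z$ with $c(K\cup Z)\neq c(K)$. In (i), $Z$ is closed and omits $x$, so we remove from $U$ a cylinder around $x$ that misses $Z$.

For (ii), we may assume by Lemma \ref{basic}(iii) that $Z=|z|$ with $z$ in a small model extending $N$. Choose cuts $0=\xi_0<\dots<\xi_m=\theta$ such that $z$ maps each interval $[\xi_j,\xi_{j+1})$ into a cylinder $D_j$ of length $k$. Put $K_j=K\cup|z\rest\xi_j|$. All these sets lie in $\E(\pi)$, and $c(K_j)\ne c(K_{j+1})$ for some $j$. The piece of $z$ on $[\xi_j,\xi_{j+1})$ is free over $N[z\rest\xi_j]$. Hence $c$ is unstable on $(N[z\rest\xi_j],K_j,U\cap D_j)$.
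\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $c^0$ is unstable on $\pi_0$. Using the two lemmas alternately, construct positions $\pi_n=(N_n,K_n,U_n)$ with $\pi_{n+1}\le\pi_n$, and configurations $c^n$ unstable on $\pi_n$, such that $c^{n+1}(X)$ is a predecessor of $c^n(X)$ for all $X\in\E(\pi_{n+1})$.

In cases (a) and (b), arrange that the diameters of the $U_n$ tend to zero. Each $N_n$ has countably many reals, so by bookkeeping we can arrange two further things. In case (a), every point of $\bigcup_nN_n$ is omitted by some $U_m$. In case (d), every point of $\bigcup_nN_n$ that lies in no $K_n$ is omitted by some $U_m$.

It suffices to find $X\in\bigcap_n\E(\pi_n)$. Indeed, the computation tree of $c^0(X)$ then has an infinite branch, although $c^0(X)$ converges.

In case (c), take $X=\bigcup_nK_n$.

In case (d), let $X$ be the closure of $\bigcup_nK_n$. Then $K_n\subseteq X\subseteq K_n\cup U_n$ for all $n$. A point $x\in N_n\setminus K_n$ lies in no $K_m$, so it is omitted by some $U_m$, and hence $x\notin X$. Thus $X\cap U_n$ is an addition for $\pi_n$, and $X\in\E(\pi_n)$.

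In cases (a) and (b), the $U_n$ are non-empty by instability, so they shrink to a point $x$. Let $z_n\in N_{n+1}$ be a string witnessing $\pi_{n+1}\le\pi_n$, and consider
\[
z^n={z_n}^\frown {z_{n+1}}^\frown\cdots{}^\frown\langle x\rangle,
\]
where the last position is active in (a) and inactive in (b). This is a string, since $z_m$ has range in $U_m$. Each proper initial segment of $z^n$ given by a cut lies within finitely many of the $z_m$, and hence belongs to some $N_m$. Finite concatenations of consecutive $z_m$ starting at $z_n$ are free over $N_n$, and in case (a) the point $x$ lies in no $N_m$. So $z^n$ is free over $N_n$. The set $X=K_n\cup|z^n|$ does not depend on $n$, and is as required.
\end{proof}

\subsection{The separation theorem and its sharpness}\label{conseq}
We now return to $V$.

\begin{proof}[Proof of Theorem \ref{sep}]
In any of the four cases, suppose that a configuration $c$ decides emptiness for all members of $\mathcal C$. Being a code of a member of $\mathcal C$ is a $\Pi^1_1$-condition, so by Lemma \ref{pi11} our supposition is $\Pi^1_2$. By Shoenfield absoluteness it holds in $W$. For $x\notin V$, both $\emptyset$ and $\{x\}$ belong to $\E(V,\emptyset,2^\N)$. Theorem \ref{main} gives $c(\{x\})=c(\emptyset)$, a contradiction.

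For the final statement, an inclusion trivially gives a reduction. Suppose $\Gamma\not\subseteq\Gamma'$. If $\Omega_{\Gamma'}$ is $\Omega_b$, apply (a). If it is $\Omega_C$, apply (b), noting that a set with countable closure is both countable and ambivalent. In the remaining cases, one of the following holds. Either $\Gamma$ contains all countable sets and $\Gamma'$ consists of ambivalent sets, so that (c) applies. Or $\Gamma$ contains all closed sets and $\Gamma'$ consists of countable sets, so that (d) applies.
\end{proof}

The limit step in the proof of Theorem \ref{main} can raise the Cantor--Bendixson rank. This cannot be avoided, as we now show. We write $X^{(\alpha)}$ for the $\alpha$-th derivative of $X$, and $T_X$ for the pruned tree of a closed set $X$.

\begin{thm}\label{rank}
Let $w$ code a well-ordering of type $\alpha$. Then $\Omega_b$, $\exists^2$, and $w$ compute $T_X$ from any closed $X$ with $X^{(\alpha)}=\emptyset$. In particular, they decide whether such a set is empty.
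\end{thm}
\begin{proof}
Note that $\Omega_b$ computes the element of a singleton, bit by bit. For a pruned tree $T$ and a closed set $X$, we can decide whether $[T]\subseteq X$ by testing the leftmost branch through each node. The trees of $[T]^{(\gamma)}$ for $\gamma\le\alpha$ are computable from $T$, $w$, and $\exists^2$.

Using the recursion theorem, we define procedures $\Code_\beta$ for $\beta\le\alpha$ that return $T_X$ whenever $X^{(\beta)}=\emptyset$. The procedure $\Code_0$ returns the empty tree. Let $\beta>0$, and let $T$ range over the pruned trees with $[T]\subseteq X$. If $\beta=\gamma+1$, let $n(T)$ be the size of $[T]^{(\gamma)}$. If $\beta$ is a limit, compute an increasing cofinal sequence $(\gamma_k)$, and let $n(T)$ be the least $k$ with $[T]^{(\gamma_k)}=\emptyset$. By compactness, $n(T)\le n(T_X)<\infty$.

Define $g(T)$ by a second recursion. Let $A$ be the set of pruned trees $T'$ that pass the following checks, performed in this order:
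\[
[T']\subseteq X,\qquad n(T')>n(T),\qquad g(T')=T'.
\]
Apply $\Omega_b$ to $A$. If $A\neq\emptyset$, return its element. If $A=\emptyset$ and $\beta$ is a limit, return $\Code_{\gamma_{n(T)}}(X)$. If $A=\emptyset$ and $\beta=\gamma+1$, return the set of $u$ such that $B_u$ meets $[T]^{(\gamma)}$ or, failing that, $\Code_\gamma(X\cap B_u)$ is non-empty.

We show that $g(T)=T_X$ by downward induction on $n(T)$. All recursive calls return $T_X$. So if $n(T)<n(T_X)$, then $A=\{T_X\}$. Otherwise $A=\emptyset$, and we have $X^{(\gamma_{n(T)})}=\emptyset$ or $X^{(\gamma)}=[T]^{(\gamma)}$, respectively. The calls to $\Code$ then terminate with correct values. Finally, let $\Code_\beta(X)$ be the value of $g$ at the empty tree.
\end{proof}

\section{Eliminating structure functionals}
\subsection{Introduction}
The invisibility theorem shows that certain functionals depend on only countably many points of their input. In Section \ref{secelim}, we show that $\exists^2$ can find these points, which yields Theorem \ref{elim}. In Section \ref{secreal}, we apply this to realisers for the Baire category theorem and for the uncountability of the reals.

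\subsection{The elimination theorem}\label{secelim}
Let $\mathcal B$ be a family of closed sets that contains all closed subsets of its members. A function $f:\mathcal B\times\N\to\N$ has \emph{countable supports} if for all $K\in\mathcal B$ and $n\in\N$ there is a countable set $D$ such that
\[
f(X,n)=f(K,n)\quad\text{whenever }X\in\mathcal B,\ K\subseteq X,\text{ and }X\cap D\subseteq K.
\]
This is a form of the notion of countably based functional (see \cite{NS22}).

\begin{lem}\label{borel}
Suppose that $f$ has countable supports, and that the relation `$T$ is pruned, $[T]\in\mathcal B$, and $f([T],n)=a$' is $\Sigma^1_1(p)$. Then $f$ is computable in $\exists^2$ and $p$ from the characteristic function of its input.
\end{lem}
\begin{proof}
We suppress $p$ and $n$, in which the argument is uniform. There is a recursive tree $Q$ on $\N$ whose branches $g$ code a value $a=g(0)$, a pruned tree $T_g$, and a witness for the above relation. Put $Y_g=[T_g]$. We arrange that $g\rest(k+1)$ determines level $k$ of $T_g$. For $\sigma\in Q$ of length $k+1$, let $Y_\sigma$ be the union of the cylinders at that level. Along a branch $g$, the sets $Y_\sigma$ decrease to $Y_g$. By a \emph{node} we mean a non-empty member of $Q$.

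Fix $X\in\mathcal B$, and let $M$ be the set of reals computable in $X$ and $\exists^2$. A sequence $(d_i)_{i\in\N}$ in $2^\N$ \emph{refutes} a node $\sigma$ if, for every branch $g$ of $Q$ through $\sigma$, the sets $Y_g$ and $X$ disagree at some $d_i$. This condition is $\Pi^1_1$ in the sequence and in the set $\{i:d_i\in X\}$. Call $\sigma$ \emph{refuted} if some sequence coded in $M$ refutes it. By (F6), this is semi-computable in $X$ and $\exists^2$, uniformly in $X$. By Gandy selection, if a set of refuted nodes is coded in $M$, then a single sequence coded in $M$ refutes all of them.

Let $S$ be the set of nodes that are not refuted. It is closed under non-empty initial segments, and by the previous sentence each of its members has an immediate extension in $S$. Moreover $\langle f(X)\rangle\in S$, because $X=Y_g$ for some branch $g$ with $g(0)=f(X)$. Let $K\in\mathcal B$ be the closure of $X\cap M$. We establish two claims.

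\smallskip

First of all, $K\subseteq Y_\sigma$ for all $\sigma\in S$. Otherwise some point of $X\cap M$ lies outside $Y_\sigma$, and this point refutes $\sigma$.

\smallskip

Secondly, if $\sigma\in S$ and $x\notin K$, then $x\notin Y_\tau$ for some $\tau\in S$ extending $\sigma$. Suppose not, and fix a cylinder $B$ around $x$ that misses $K$. Call a binary sequence $u$ \emph{good} if $B_u\subseteq B$ and every node $\tau$ extending $\sigma$ is refuted or satisfies $B_u\cap Y_\tau\ne\emptyset$. Being good is semi-computable, and all long initial segments of $x$ are good. Gandy selection provides a sequence in $M$ of good $u_k$ with length at least $k$. Using $\exists^2$, we find a point $x'\in M\cap B$ all of whose initial segments are extended by infinitely many $u_k$.

Then $x'\in Y_\tau$ for every $\tau\in S$ extending $\sigma$. Also $x'\notin X$, since $x'\in M\setminus K$. The nodes $\tau$ extending $\sigma$ with $x'\notin Y_\tau$ are therefore all refuted, and one sequence $d$ coded in $M$ refutes them all. Now let $g$ be a branch through $\sigma$. Either $x'\in Y_g\setminus X$, or $g$ passes through one of these nodes. So $d$ together with $x'$ refutes $\sigma$, a contradiction.

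\smallskip

Finally, let $\langle a\rangle\in S$, and let $D$ be a countable support for $f$ at $K$. By the two claims, we can build a branch $g$ of $S$ with $g(0)=a$, $K\subseteq Y_g$, and $Y_g\cap D\subseteq K$. Hence $a=f(Y_g)=f(K)$. So $S$ has exactly one node of length one, namely $\langle f(X)\rangle$. Thus $f(X)=a$ if and only if every node $\langle a'\rangle$ with $a'\ne a$ is refuted. This relation is semi-computable, and Gandy selection computes $f(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{elim}]
By Lemma \ref{pi11}, the graph of $f$ on trees is $\Pi^1_1(p)$. As $f$ is total, the graph is also $\Sigma^1_1(p)$. By Lemma \ref{borel}, it remains to find countable supports.

Fix a closed set $K$ and a number $n$, and let $c$ be a configuration computing $f(\cdot,n)$. By absoluteness, $c$ converges on all closed sets in $W$. Apply case (d) of Theorem \ref{main} to the position $(V,K,2^\N)$. It shows that, in $W$, the reals of $V$ form a countable support at $K$. The existence of such a support is a $\Sigma^1_2$-statement, so it holds in $V$.
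\end{proof}

\subsection{On Baire and Cantor realisers}\label{secreal}
A \emph{Baire realiser} selects a point from the intersection of a sequence of dense open subsets of $[0,1]$. A \emph{Cantor realiser} takes a set $A\subseteq[0,1]$ and a map $Y$ into $\N$ that is injective on $A$, and returns a point of $[0,1]\setminus A$. Neither kind of realiser is computable in a functional of type two (\cite{NS20, NSunc}; see \cite[\S1.2.2]{NS24}).

For $X\subseteq2^\N$, let $X_n$ be the set of reals in $[0,1]$ that have a binary expansion $b$ with $0^n1b\in X$.

\begin{cor}\label{baire}
The functional $\Omega_{ct}$ computes neither $\lambda_C$, nor a Baire realiser, nor a functional that selects a point from every non-empty closed set.
\end{cor}
\begin{proof}
Every countable set is avoided by a closed set of positive measure. So $\lambda_C$ has no countable support at $\emptyset$, and the proof of Theorem \ref{elim} gives the first claim.

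Suppose that $\Omega_{ct}$ computes a Baire realiser. For closed $X$, the sets $O_n=[0,1]\setminus X_n$ are open, and $\exists^2$ decides whether they are all dense by inspecting the rationals. Apply the realiser if they are, and return $0$ otherwise. This defines a function on all closed sets, which by Theorem \ref{elim} is computable in $\exists^2$ and a real. Every sequence of open sets arises in this way from a closed set computable from it: include $0^\N$, and all $0^n1b$ with $b$ an expansion of a point outside $O_n$. Hence a Baire realiser is computable in a functional of type two, which is impossible.

Finally, an algorithm that selects points from non-empty closed subsets of $2^\N$ remains correct in $W$. Let $x_0,x_1$ be mutually generic Cohen reals over $V$. In case (d), the set $\{x_0,x_1\}$ lies in $\E(V[x_i],\{x_i\},2^\N)$ for $i=0,1$. By Theorem \ref{main}, applied to each bit, the point selected from it equals both $x_0$ and $x_1$.
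\end{proof}

By \cite[\S3.4]{NS24}, the last claim says that $\Omega_{ct}$ computes no Cantor intersection functional. The first claim, together with \cite[\S3.5.2]{NS24}, shows that $\Omega_b$ and $\lambda_C$ are incomparable.

\begin{thm}\label{cantor}
No Cantor realiser is computable in $\Omega_\mu$, and hence none is computable in $\lambda_C$.
\end{thm}
\begin{proof}
First of all, we prove the following claim for configurations $c$ whose only test is $\Omega_\mu$. Let $K\subseteq X$ be countable sets. Suppose that $c$ and a code for $K$ lie in $\HYP(q)$, and that $X\cap\HYP(q)\subseteq K$. If $c(K)$ and $c(X)$ both converge, then they have the same value.

We use induction on the tree of $c(K)$, for all $q$ at once. Forms (C1) and (C2) are immediate. At a query, both computations ask about the same point. It lies in $\HYP(q)$ by Lemma \ref{pi11}, so the answers agree. At a test, (F4) gives $X\cap\HYP(q,y)\subseteq K$ for almost all $y$. By the induction hypothesis, $A_c(K)$ and $A_c(X)$ differ by a null set. This proves the claim.

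\smallskip

Secondly, let $\mathcal B$ consist of the closed sets with at most one point in each cylinder $B_{0^n1}$. For $X\in\mathcal B$, put $A=\bigcup_nX_n$. Let $Y(x)$ be the least $n$ with $x\in X_n$ for $x\in A$, and $0$ otherwise. Then $Y$ is injective on $A$. A Cantor realiser computable in $\Omega_\mu$ thus yields a function $f$ on $\mathcal B\times\N$ such that $f(X,\cdot)$ codes a real outside $\bigcup_nX_n$. By the claim, $f$ has countable supports. By Lemmas \ref{pi11} and \ref{borel}, it is computable in $\exists^2$ and a real.

Given any input $(A,Y)$ for a Cantor realiser, let $X$ consist of $0^\N$ and the points $0^{Y(x)}1b_x$ for $x\in A$, where $b_x$ is the lexicographically greatest binary expansion of $x$. Then $X\in\mathcal B$ is computable from $(A,Y)$, and $f(X,\cdot)$ codes a real outside $A$. So a Cantor realiser is computable in a functional of type two, which is impossible.
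\end{proof}

\section{On the Suslin functional and $\mathbf G_\delta$-sets}
Let $\mathsf S^2$ be the Suslin functional, which decides $\Sigma^1_1$-statements, and let $\Omega_\delta$ be the structure functional for $\mathbf G_\delta$-subsets of $2^\N$. If $V=L$, then each of $\Omega_b+\mathsf S^2$ and $\Omega_\delta$ computes $\exists^3$, and hence every structure functional (see \cite[\S3.2 and \S4]{NS24}). We show that in Solovay's model, by contrast, our separations persist.

\begin{thm}\label{solovay}
Let $W$ be the extension of $V$ by the L\'evy collapse $\mathrm{Col}(\omega,{<}\kappa)$ of an inaccessible cardinal $\kappa$. In $W$, let $F$ be a total functional of type two that is definable from a real and ordinals. Then Theorem \ref{sep} holds in $W$ with $F$ available in all computations. Moreover, $\Omega_\delta+F$ does not compute $\Omega_{ct}$ in $W$.
\end{thm}
\begin{proof}
We use the standard properties of this model (\cite{Sol}; \cite[Ch.\ 26]{Jech}), with small models defined as before. Every countable sequence of ordinals lies in a small model, and $W$ is an extension of each small model $N$ by the homogeneous forcing $\mathrm{Col}(\omega,{<}\kappa)$. If a real, or a countable set of reals, is definable in $W$ from parameters in $N$, then that real, or each member of that set, lies in $N$. Replacing $V$ by a small model, we may assume that all real parameters of $F$ and of the algorithm under consideration lie in $V$.

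\smallskip

First of all, we verify Lemma \ref{basic} for configurations that may mention $F$. Item (i) holds because the queried point is definable from parameters in $N$. The same is true of the set $A_c(K)$ in item (ii). If this set is countable, it is contained in $N$. If it is ambivalent, it has non-empty interior in its closure by (F5). The tree of the closure lies in $N$, so again $A_c(K)$ meets $N$.

For item (iii), the given $y$ and a presentation of $Z$ lie in a small extension $N[G]$. By homogeneity, convergence in $W$ is expressed by a statement about $N[G]$, and some condition in $G$ forces this statement and that $Z$ is an addition. Restrict the poset below that condition.

The proof of Theorem \ref{main} uses Lemma \ref{pi11} only through Lemma \ref{basic}, and an application of $F$ behaves like form (C1). So Theorem \ref{main} holds in $W$ with $F$ added, and Theorem \ref{sep} follows as before. No transfer between $V$ and $W$ is needed this time.

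\smallskip

Secondly, we show that the test $\Omega_\delta$ may be added in case (c). Only Lemma \ref{descent} needs a new argument, so assume \eqref{stable} for a configuration applying $\Omega_\delta$. Let $X=K\cup Z\in\E(\pi)$, with $Z$ presented in a small model $N^+\supseteq N$. Let $T\in N$ be a non-empty pruned tree and put $P=[T]$. Comeagre many $y\in P$ are generic over $N^+$ for the poset $T$. For such $y$, Lemma \ref{pres} gives $X\in\E(N[y],K,U)$. By \eqref{stable}, the sets $A(X)$ and $A(K)$ therefore agree on a comeagre subset of $P$.

If $A(K)\ne\emptyset$, let $P$ be its closure, whose tree lies in $N$. Being a dense $\mathbf G_\delta$-subset of $P$, the set $A(K)$ is comeagre in $P$. Hence every $A(X)$ is non-empty, contrary to instability.

If $A(K)=\emptyset$, the construction in case (c) of Lemma \ref{descent} yields $X$ and $P$ such that $A(X)\cap P$ is dense in $P$. This set is then comeagre in $P$, so $A(K)\neq\emptyset$, which is again a contradiction.
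\end{proof}

\begin{cor}\label{indep}
If $\mathsf{ZFC}$ is consistent with an inaccessible cardinal, then each of the following statements is independent of $\mathsf{ZFC}$.
\begin{itemize}
\item The combination $\Omega_b+\mathsf S^2$ computes $\Omega_C$.
\item The functional $\Omega_\delta$ computes $\Omega_{ct}$.
\item The functional $\Omega_\delta$ computes $\Omega_\sigma$.
\end{itemize}
\end{cor}
\begin{proof}
All three hold if $V=L$, and fail in the model of Theorem \ref{solovay}.
\end{proof}

The remaining comparisons involving $\Omega_\delta$ were known. It computes $\Omega_\Delta$ by inclusion. It is not computable in $\Omega_\sigma$, since it computes non-hyperarithmetical reals while $\Omega_\sigma$ does not (\cite[\S4]{NS24}).

\section{Some open problems}
Theorem \ref{sep} compares the structure functionals one at a time, and leaves some of their combinations undecided.

\begin{problem}
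Is $\Omega_C$ computable in $\Omega_{ct}+\lambda_C$? Is $\Omega_\Delta$ computable in $\Omega_C+\Omega_{ct}$?
\end{problem}

Our second problem concerns consistency strength.

\begin{problem}
Can the inaccessible cardinal be removed from Corollary \ref{indep}?
\end{problem}

\begin{thebibliography}{99}
\bibitem{BI} M.\ Blum and R.\ Impagliazzo, \emph{Generic oracles and oracle classes}, Proc.\ 28th IEEE Symposium on Foundations of Computer Science (1987), 118--126.
\bibitem{Hin} P.\ G.\ Hinman, \emph{Recursion-Theoretic Hierarchies}, Springer, 1978.
\bibitem{Jech} T.\ Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.
\bibitem{Kec} A.\ S.\ Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.
\bibitem{LN} J.\ Longley and D.\ Normann, \emph{Higher-Order Computability}, Springer, 2015.
\bibitem{Lou} A.\ Louveau, \emph{A separation theorem for $\Sigma^1_1$ sets}, Trans.\ Amer.\ Math.\ Soc.\ 260 (1980), 363--378.
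\bibitem{Mos} Y.\ N.\ Moschovakis, \emph{Descriptive Set Theory}, second edition, American Mathematical Society, 2009.
\bibitem{NS20} D.\ Normann and S.\ Sanders, \emph{Open sets in computability theory and Reverse Mathematics}, arXiv:1910.02489.
\bibitem{NSunc} D.\ Normann and S.\ Sanders, \emph{On the uncountability of $\mathbb R$}, arXiv:2007.07560.
\bibitem{NS22} D.\ Normann and S.\ Sanders, \emph{On the computational properties of basic mathematical notions}, arXiv:2203.05250.
\bibitem{NS24} D.\ Normann and S.\ Sanders, \emph{On some computational properties of open sets}, arXiv:2401.09053.
\bibitem{NS26} D.\ Normann and S.\ Sanders, \emph{On the computational properties of ambivalent sets and functions}, arXiv:2602.05620.
\bibitem{Sacks} G.\ E.\ Sacks, \emph{Higher Recursion Theory}, Springer, 1990.
\bibitem{Sol} R.\ M.\ Solovay, \emph{A model of set-theory in which every set of reals is Lebesgue measurable}, Ann.\ of Math.\ 92 (1970), 1--56.
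\end{thebibliography}
\end{document}
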